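\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\def\B{{\bf B}}
\def\T{{\bf T}}
\def\LPT{{\bf LPT}}
\def\thI{\mathsf{I}}
\def\thS{\mathsf{S}}
\def\thR{\mathsf{R}}
\def\dn{{\downarrow}}
\def\il{i\ell}
\def\ilc{i\ell c}
\def\ext{\mathit{ext}}
\def\ctr{\mathit{center}}
\def\Col{\mathit{Col}}
\def\Meet{\mathit{Meet}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniform Constructions in Tarski's Geometry\\ by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ruler and compass construction is uniform if one sequence of steps serves for all positions of the given points. Beeson proved that in his intuitionistic version of Tarski's geometry, every existence theorem with a negative hypothesis is witnessed by a uniform construction. His proof uses cut-elimination and Kleene's theorem on permuting inferences. We give a self-contained proof consisting of one definition and one induction with four cases. It treats total and partial function symbols together, and it shows that the construction is provably defined. The method is a reduced form of the Kleene--Aczel slash.

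We then shorten the geometric refinement of the theorem, which restricts the lines that a construction has to intersect. Given the classical representation theorem for Tarski's axioms, a few identities show that segment extension and circumcenters yield coordinates and the field operations uniformly. Uniform terms for the intersection of two lines follow, as do terms for the intersections of two circles once a line may be cut with a circle.
\end{abstract}

\tableofcontents

\section{Introduction}

When Euclid asserts that a point exists, he says how to draw it. A formal theory of geometry need not be so obliging. A classical proof may split into cases, according as two points coincide or not, and draw a different figure in each. Herbrand's theorem then recovers finitely many constructions, but no way to choose among them with ruler and compass.

In \cite{tarski}, Beeson adjusted Tarski's axioms so that this cannot happen when the logic is intuitionistic. Call a formula \emph{negative} if it contains neither $\lor$ nor $\exists$. His main metatheorem says that if $P$ is negative and
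\[ P(x)\to\exists y\,\phi(x,y) \]
is provable, then $P(x)\to\phi(x,t(x))$ is provable for a single term $t$. The formula $\phi$ is arbitrary. The function symbols name steps with ruler and compass, so $t$ is a uniform construction. There are two versions of the theorem, one for total Skolem functions and one for the logic of partial terms, and the second also limits $t$ to the symbols of the axioms that were used \cite[Theorems 13.1 and 13.2]{tarski}.\footnote{Numbers refer to the arXiv version of \cite{tarski}.}

Our purpose is to prove all of this as directly as we can. The idea is that a negative sentence promises no point, so that nothing need be asked of it except that it be provable. For the other sentences we say what it means for their promises to be kept, and we check that the rules of inference keep them. The proof is in \S\ref{section:main}. It does not rearrange derivations, it uses no models, and it quotes no theorem.

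Beeson also shows that the construction never needs to intersect two arbitrary lines, and that intersections of circles come free. These refinements rest on a long development of perpendiculars, midpoints, reflections and rotations. In \S\S\ref{section:arithmetic}--\ref{section:intersections} we obtain them from one lemma. That part of the paper does quote classical results, which are stated where they are needed. The main theorem is independent of it.

\section{Earlier proofs}

\subsection{Cut-elimination}
The argument in \cite{tarski}, which follows the one for a Hilbert-style theory in \cite{kobe}, first removes the cuts from a derivation. It then uses Kleene's permutation theorem \cite{kleene-perm} to bring the introduction of $\exists$ to the end. Partial terms need a further reduction to ordinary logic, or else the elimination of the symbol for intersecting lines.

\subsection{Slashes and Kripke models}
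The logical principle at work is older than the geometry. The existence property under hypotheses of this kind is due to Harrop \cite{harrop}, and it has two well-known proofs without cut-elimination. One places a new root under a family of Kripke models \cite{smorynski}; it relies on the soundness and completeness theorems. The other is the slash of Kleene \cite{kleene-slash} and Aczel \cite{aczel}; see also \cite{tvd}. This is the simplest self-contained proof known to us, and the closest to ours.

In its customary form the slash proof has three inductions. One shows that slashed formulas are provable, one that provable negative (or Harrop) formulas are slashed, and one that the rules preserve the slash. We stop the recursion at negative formulas and require provability at every stage. The first two inductions then disappear, and the third shrinks to four cases. We claim this economy, and no new logical principle. That Harrop formulas carry no computational content is a familiar idea from realizability (for its connection with the slash see \cite{smith}), and the grouping of connectives below is modeled on Smullyan's uniform notation \cite{smullyan}.

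\subsection{Uniform arithmetic}
Geometric arithmetic goes back to Descartes and Hilbert. Beeson gave definitions free of case distinctions in \cite{parallel}, starting from a uniform perpendicular. We take two devices from \cite{tarski}. One is to avoid a degenerate figure by using a point constructed to be far away. The other is to verify a term classically and import the verification by double negation. The difference is that we construct the arithmetic first, without any uniform perpendicular, and read off everything else from it.

\section{The theories, for reference}

The variables range over points. The primitives are equality, strict betweenness $\B(a,b,c)$, and congruence, written $ab=cd$. We read $\neg A$ as $A\to\bot$, and abbreviate
\begin{align*}
\T(a,b,c)&:=\neg(a\neq b\land b\neq c\land\neg\B(a,b,c)),\\
\Col(a,b,c)&:=\neg(\neg\T(c,a,b)\land\neg\T(a,c,b)\land\neg\T(a,b,c)).
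\end{align*}

\subsection{Existential axioms}
The theory $\thI$ has intuitionistic logic, the stability axioms $\neg\neg A\to A$ for atomic $A$, and the axioms below.\footnote{The list in \cite{tarski} has misprints in (A7), (A9) and (LC), and we give the intended readings. Nothing in \S\ref{section:main} depends on the wording.}
\[
\begin{array}{ll}
\text{(A1)}& ab=ba\\
\text{(A2)}& ab=pq\land ab=rs\to pq=rs\\
\text{(A3)}& ab=cc\to a=b\\
\text{(A4)}& a\neq b\to\exists y\,(\T(a,b,y)\land by=cd)\\
\text{(A5)}& a\neq b\land\T(a,b,c)\land\T(a',b',c')\land ab=a'b'\land bc=b'c'\\
 &\qquad{}\land ad=a'd'\land bd=b'd'\to cd=c'd'\\
\text{(A6)}& \neg\B(a,b,a)\\
\text{(A7)}& \B(a,p,c)\land\B(b,q,c)\land\neg\Col(a,b,c)\to\exists y\,(\B(p,y,b)\land\B(q,y,a))\\
\text{(A8)}& \exists a,b,c\,\neg\Col(a,b,c)\\
\text{(A9)}& a\neq b\land pa=pb\land qa=qb\land ra=rb\to\Col(p,q,r)\\
\text{(A10$_3$)}& \neg\Col(a,b,c)\to\exists y\,(ya=yb\land ya=yc)\\
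\text{(A14)}& \B(a,b,c)\to\B(c,b,a)\\
\text{(A15)}& \B(a,b,d)\land\B(b,c,d)\to\B(a,b,c)\\
\text{(LC)}& u\neq v\land\Col(u,v,p)\land\T(a,p,b)\to\exists y,z\,(\Col(u,v,y)\land\Col(u,v,z)\\
 &\qquad{}\land ay=ab\land az=ab\land\T(y,p,z)\land(p\neq b\to y\neq z))
\end{array}
\]

\subsection{Total function symbols}
The theory $\thS$ replaces the existential quantifiers by Skolem symbols. These are $\ext(a,b,c,d)$ in (A4), $ip(a,p,c,b,q)$ in (A7), constants $\alpha,\beta,\gamma$ in (A8), $\ctr(a,b,c)$ in (A10$_3$), and $\ilc_1(u,v,a,b)$ and $\ilc_2(u,v,a,b)$ in (LC). One more negative axiom fixes the order of the last two points on their line.

\subsection{Partial function symbols}
The theory $\thR$, ruler and compass Tarski geometry, uses the logic of partial terms \LPT\ \cite{book}. This logic has an atomic formula $t\dn$, read ``$t$ is defined.'' Its axioms say that variables and constants are defined, and that the subterms of a defined term or of a true atomic formula are defined. To instantiate $\forall$ or introduce $\exists$ with a term $t$, one needs the extra premise $t\dn$.

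The axioms of $\thR$ are those of $\thS$, with $ip(a,p,c,b,q)$ replaced by $\il(a,q,b,p)$, the intersection of the lines $aq$ and $bp$. Let $\Meet(a,b,p,q,x)$ be
\[ a\neq b\land p\neq q\land\neg(\Col(a,b,p)\land\Col(a,b,q))\land\Col(a,b,x)\land\Col(p,q,x). \]
The axioms for $\il$, which is undefined for coincident lines as in \cite[\S11]{tarski}, are
\begin{gather*}
\Meet(a,b,p,q,x)\to\il(a,b,p,q)=x,\\
\il(a,b,p,q)\dn\to\Meet(a,b,p,q,\il(a,b,p,q)).
\end{gather*}

Both $\thS$ and $\thR$ contain $\thI$. All that the next section needs to know about them is that \emph{their axioms are negative}. The same is true of the logical axioms for equality and definedness, since substitution of equals need only be postulated for atomic formulas. In ordinary logic we let $t\dn$ mean $t=t$, so that the two logics can be treated together.

\section{From proofs to constructions}\label{section:main}

\subsection{Secured sentences}
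We use natural deduction. Fix a consistent set $\Gamma$ of negative sentences. In this subsection ``provable'' means provable from $\Gamma$, and a closed term $t$ is called \emph{available} if $t\dn$ is provable.

\begin{Definition}
The {\bf components} of a sentence, and the property of being {\bf secured}, are defined by recursion on the number of logical symbols.
\begin{itemize}
\item The components of $B\land C$ and of $B\lor C$ are $B$ and $C$.
\item The components of $\forall y\,B(y)$ and of $\exists y\,B(y)$ are the sentences $B(t)$ with $t$ available.
\item $B\to C$ has the one component $C$ if $B$ is secured, and none otherwise.
\end{itemize}
A sentence is secured if it is provable and at least one of the following holds:
\begin{itemize}
\item[(a)] it is negative;
\item[(b)] its main symbol is $\land$, $\forall$ or $\to$, and all its components are secured;
\item[(c)] its main symbol is $\lor$ or $\exists$, and some component is secured.
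\end{itemize}
\end{Definition}

\begin{Lemma}\label{lemma:secured}
Let $A$ be derived from $\Gamma$ and open assumptions $\Delta$. Let $\sigma$ substitute available terms for the variables, in such a way that every member of $\Delta\sigma$ is secured. Then $A\sigma$ is secured.
\end{Lemma}

\begin{proof}
We use induction on the derivation, for all $\sigma$ at once. In any case $A\sigma$ is provable, because the members of $\Delta\sigma$ are provable and free variables may be instantiated by available terms. By (a), we may therefore suppose that $A$ is not negative. In particular it is not an axiom. If $A$ is in $\Delta$ there is nothing to show. The last step is not \emph{ex falso}, since the induction hypothesis would make $\bot$ provable. Four cases remain.

\emph{Case 1, introduction of $\land$, $\forall$ or $\to$.} Each component of $A\sigma$ is secured, by the induction hypothesis for a premise. For the component $B(t)$ of a universal sentence, change $\sigma$ to send the eigenvariable to $t$. For an implication, observe that if there is a component at all, then the discharged assumption is secured under $\sigma$. So (b) holds.

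\emph{Case 2, elimination of $\land$, $\forall$ or $\to$.} The major premise is not negative, since $A$ is not. By the induction hypothesis it is secured under $\sigma$, and this must be by (b). The minor premise, if there is one, is $t\dn$ or the antecedent of the implication, and it too is secured under $\sigma$. Hence $A\sigma$ is a component of the major premise under $\sigma$, and so is secured.

\emph{Case 3, introduction of $\lor$ or $\exists$.} The premises are secured under $\sigma$. For $\exists$, the premise $t\dn$ shows that $t\sigma$ is available. Thus $A\sigma$ has a secured component, and (c) holds.

\emph{Case 4, elimination of $\lor$ or $\exists$.} The major premise is secured under $\sigma$, necessarily by (c), so it has a secured component. Apply the induction hypothesis to the subderivation of $A$ that assumes this component. For $\exists$, first change $\sigma$ to send the eigenvariable to the term that occurs in the component. This change affects neither $A\sigma$ nor the other assumptions.
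\end{proof}

\subsection{The main theorem}

\begin{Theorem}[Uniform constructions]\label{theorem:main}
Let $P$ be negative and $\phi$ arbitrary. Suppose that $\thS$ or $\thR$ proves $P(x)\to\exists y\,\phi(x,y)$. Then there is a term $t(x)$ such that the same theory proves
\[ P(x)\to t(x)\dn\land\phi(x,t(x)). \]
Moreover, $t$ can be chosen so that each of its function symbols occurs in $P$, in $\phi$, or in a geometric axiom used in the given proof.
\end{Theorem}

\noindent{\em Remark}. Here $x=x_1,\ldots,x_n$ includes all the free variables, and we may suppose $n\ge1$. A proof in $\thI$ can be carried out in either theory, so it is covered as well. The symbols of $P$ and $\phi$ must be allowed in the last clause, as the logical truth $\exists y\,(y=\ext(a,a,b,c))$ of $\thS$ shows.

\begin{proof}
Regard $x_1,\ldots,x_n$ as new constants. Let $\Gamma$ consist of $P$ and the universal closures of the geometric axioms used. If $\Gamma$ is inconsistent, take $t=x_1$. Otherwise, Lemma~\ref{lemma:secured} with $\Delta$ empty shows that $\exists y\,\phi$ is secured. By (c), $\Gamma$ proves $t\dn\land\phi(x,t)$ for some closed term $t$. Discharging $P$ and turning the $x_j$ back into variables gives the first assertion.

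For the second, let $f$ be a function symbol that occurs in neither $\Gamma$ nor $\phi$, and consider a derivation of $t\dn\land\phi(x,t)$. If $f$ is a constant, or the logic is ordinary, replace each term that begins with $f$ by $x_1$ throughout. This removes $f$ from $t$. In the remaining case, interpret $f$ as nowhere defined, by replacing each atomic formula containing $f$ by $\bot$. Then $\Gamma$ is unchanged, the axioms of \LPT\ remain provable, and a quantifier inference whose term contains $f$ becomes an instance of \emph{ex falso}. If $f$ occurred in $t$ we would have derived $\bot$ from $\Gamma$, so it does not occur.
\end{proof}

\noindent{\em Remark}. The sentence $\phi(x,t)$ is itself secured, so a block of existential quantifiers can be witnessed one after another. Applied to a disjunction, clause (c) gives the disjunction property \cite[\S13.3]{tarski}: if $P\to A\lor B$ is provable and $P$ is negative, then $P\to A$ or $P\to B$ is provable.

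\section{Arithmetic without case distinctions}\label{section:arithmetic}

Theorem~\ref{theorem:main} is now proved, and we turn to the question of which steps its constructions require. A \emph{plane} will mean $F^2$ with the usual betweenness and congruence, where $F$ is a Euclidean field, that is, an ordered field in which positive elements have square roots. Inside a plane we reason classically.

\subsection{Checking a construction in coordinates}
Besides G\"odel's completeness theorem, we quote three results. ``Tarski's axioms'' are (A1)--(A10) of \cite{sst}, stated for $\T$ with classical logic.
\begin{itemize}
\item[(i)] Over Tarski's first nine axioms, (A10$_3$) implies his parallel axiom (A10) \cite{bgns}.
\item[(ii)] Every model of Tarski's axioms is isomorphic to $F^2$ for some Pythagorean ordered field $F$ \cite[Part I, \S16]{sst}.
\item[(iii)] If $A$ follows classically from some axioms, then the G\"odel--Gentzen negative translation of $A$ follows intuitionistically from their translations \cite{tvd}.
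\end{itemize}

\begin{Lemma}\label{lemma:transfer}
A negative formula without function symbols that is true in every plane is provable in $\thI$.
\end{Lemma}

\noindent{\em Remark}. This is in substance the importation principle of \cite{tarski}. We include a proof so as not to depend on that paper.

\begin{proof}
Take a classical model of $\thI$. From $\B(a,a,c)$, axiom (A15) would give $\B(a,a,a)$, contrary to (A6). With (A14), it follows that $\B(a,b,c)$ is equivalent to $\T(a,b,c)\land a\neq b\land b\neq c$.

Of Tarski's first nine axioms, only two need comment. He allows $a=b$ in (A4), and for that case we extend $a'b$ instead, with any $a'\neq b$. His form of (A7) is
\[ \T(a,p,c)\land\T(b,q,c)\to\exists y\,(\T(p,y,b)\land\T(q,y,a)). \]
If $p=a$ take $y=a$, and if $p=c$ take $y=q$. The cases $q=b$ and $q=c$ are symmetric, and if $a=b$ take $y=a$. Otherwise both hypotheses are strict and $a,b,c$ are distinct. If they are not collinear, use (A7). If they are collinear, take for $y$ the one that lies between the other two; the conclusion follows from (A14) and (A15).

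By (i) and (ii) the model is some $F^2$. For $x\ge0$, axiom (LC) makes the vertical line through $(|x-1|,0)$ meet the circle about the origin through $(x+1,0)$. The ordinate of that point has square $4x$, so $F$ is Euclidean.

By completeness, the given formula follows classically from $\thI$. By stability, each negative formula is equivalent in $\thI$ to its translation. Each remaining axiom has the form $H\to\exists y\,G$ with $H$ and $G$ negative, and so implies its own translation. Now apply (iii).
\end{proof}

A \emph{script} starts with some given points and $\alpha,\beta,\gamma$. It introduces further points $y_1,\ldots,y_n$ in turn, each by one of the following steps applied to points already present.
\[
\begin{array}{lll}
\text{step}&\text{requirement}&\text{guarantee}\\[2pt]
y=\ext(a,b,c,d)&a\neq b&\T(a,b,y)\land by=cd\\
y=\ctr(a,b,c)&\neg\Col(a,b,c)&ya=yb\land ya=yc\\
y=\ilc_1(p,v,a,b)&p\neq v\land\T(a,p,b)&\Col(p,v,y)\land ay=ab
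\end{array}
\]
When a script is run in a plane, $\alpha,\beta,\gamma$ may be any non-collinear points, and each $y$ may be any point satisfying its guarantee. Composing the steps gives a term $t_k$ for each $y_k$.

\begin{Lemma}\label{lemma:script}
Let $H(x)$ and $C(x,y_1,\ldots,y_n)$ be negative and free of function symbols. Suppose that in every plane, whenever $H$ holds, every run of a certain script meets all its requirements and yields points satisfying $C$. Then $\thS$ and $\thR$ prove
\[ H(x)\to t_1\dn\land\dots\land t_n\dn\land C(x,t_1,\ldots,t_n). \]
\end{Lemma}

\begin{proof}
Let $D_k$ and $G_k$ be the requirement and the guarantee of step $k$. Treat $\alpha,\beta,\gamma$ as variables, and put $H'=H\land\neg\Col(\alpha,\beta,\gamma)$. By Lemma~\ref{lemma:transfer}, $\thI$ proves
\[ H'\land G_1\land\dots\land G_{k-1}\to D_k\qquad\text{and}\qquad H'\land G_1\land\dots\land G_n\to C. \]
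In $\thS$ or $\thR$, substitute $t_1,t_2,\ldots$ successively. At stage $k$ the first implication supplies $D_k$, and the axiom for the symbol used supplies $t_k\dn$ and $G_k$. The second implication then gives $C$.
\end{proof}

\subsection{The field operations}
A script \emph{computes} a function if, in every plane and for all arguments in the domain of the function, every run meets its requirements and ends with the value. Such functions are closed under composition.

\begin{Lemma}\label{lemma:arithmetic}
A script constructs a Cartesian frame $0,1,i$ from $\alpha,\beta,\gamma$. Identify the plane with $F(i)$ by this frame. Then scripts compute $\re p$ and $\im p$ for points $p$, and for $x,y\in F$ they compute
\[ x+iy,\qquad x\pm y,\qquad xy,\qquad 1/x\ \ (x\neq0),\qquad \sqrt x\ \ (x\ge0). \]
Apart from the square root, only $\ext$ and $\ctr$ are used.
\end{Lemma}

\begin{proof}
\emph{The frame.} Put
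\[ 0=\ext(\gamma,\alpha,\alpha,\beta),\qquad 1=\beta,\qquad \delta=\ext(\beta,\alpha,\alpha,\beta). \]
The point $0$ lies on the circle with diameter $\beta\delta$ and is not on the line $\beta\delta$. Hence the angle $\beta0\delta$ is right, and $i=\ext(\delta,0,0,1)$ completes a frame. We also have $-1=\ext(1,0,0,1)$ and $-i=\ext(i,0,0,1)$.

\emph{Lengths.} For any points $p,q$ and any $r\ge0$ in $F$,
\begin{gather*}
|p-q|=\ext(-1,0,p,q),\qquad i\,|p-q|=\ext(-i,0,p,q),\\
r+|p|=\ext(-1,r,0,p).
\end{gather*}

\emph{Translations.} We compute $p+2(q-s)$ for arbitrary points $p,q,s$. The half-turn about $b$ takes a point $a\neq b$ to $2b-a=\ext(a,b,a,b)$. Construct $u=1+|p|+2|q|+2|s|$, and apply to $p$ the half-turns about $u$, $q$, $s$ and $u$:
\[ p\ \mapsto\ 2u-p\ \mapsto\ 2q-2u+p\ \mapsto\ 2s-2q+2u-p\ \mapsto\ p+2(q-s). \]
The requirements are $p\neq u$, $p+q\neq2u$, $p+2q-s\neq2u$ and $p+2q-2s\neq u$. They hold because each left side has modulus less than $u$. In particular, we can add or subtract twice any point.

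\emph{Halves and sums.} For $x\in F$ put $u=1+|x|$. Then $x+4u>0$, and the circumcenter of a right triangle bisects its hypotenuse, so
\[ \ctr(0,\,x+4u,\,4i)=x/2+2u+2i. \]
Translations now give $x/2$, and then $x\pm y=x\pm2(y/2)$.

\emph{Reciprocals and products.} For $x\neq0$, the circumcenter $c$ of $i$, $-i$ and $x+iy$ lies in $F$ and satisfies $c^2+1=(c-x)^2+y^2$. Thus $c=(x^2+y^2-1)/2x$. Two instances of this formula are
\[ 1/x=x-2\,\ctr(i,-i,x)\quad(x\neq0),\qquad 2x^2=\ctr(i,-i,1+2i|x|), \]
the second valid for every $x\in F$. Products follow from $2xy=(x+y)^2-x^2-y^2$.

\emph{Coordinates.} Using the distances from $p$ to $\pm1$ and $\pm i$, we have
\[ 4\re p=|p+1|^2-|p-1|^2,\qquad 4\im p=|p+i|^2-|p-i|^2. \]
Conversely, $w=|y|+y/2$ is non-negative, so $x+iy=x+2(i|w|-i|y|)$.

\emph{Square roots.} For $x\ge0$ put $p=|x-1|$. Then $\T(0,p,x+1)$, and since $(x+1)^2-p^2=4x$,
\[ 2\sqrt x=|\,\ilc_1(p,\,p+i,\,0,\,x+1)-p\,|, \]
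whichever intersection point is chosen.
\end{proof}

\noindent{\em Remark}. Consequently any expression in the coordinates, built from the field operations and square roots, is computed by a script wherever its denominators are nonzero and its radicands non-negative. For example, if $a\neq b$ then $a+i(b-a)$ is a point off the line $ab$. Likewise the line through $p$ and $p+i(b-a)$ is perpendicular to $ab$, whether or not $p$ lies on $ab$.

\section{Intersecting lines and intersecting circles}\label{section:intersections}

\subsection{Two lines}

\begin{Theorem}\label{theorem:lines}
There is a term $\il^*$, built from $\ext$, $\ctr$ and the constants, such that $\thS$ and $\thR$ prove
\[ \Meet(a,b,p,q,x)\to\il^*(a,b,p,q)=x. \]
\end{Theorem}

\begin{proof}
In a plane, the hypothesis says that $x$ is the only common point of two lines. Cramer's rule expresses its coordinates in those of $a,b,p,q$, with a nonzero denominator. Apply Lemmas~\ref{lemma:arithmetic} and~\ref{lemma:script}.
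\end{proof}

\begin{Corollary}
If $P$ is negative and $\thR$ proves $P(x)\to\exists y\,\phi(x,y)$, then $\thR$ proves $P(x)\to t\dn\land\phi(x,t)$ for a term $t$ that does not contain $\il$.
\end{Corollary}

\noindent{\em Remark}. The only pairs of lines that such a construction intersects are the perpendicular bisectors of two sides of a triangle. Even the intersections given by Pasch's axiom are not needed.

\begin{proof}
For a term $s$, let $s^*$ result from replacing $\il$ by $\il^*$ throughout. By Theorem~\ref{theorem:lines} and the second axiom for $\il$, induction on $s$ shows that $\thR$ proves $s\dn\to s^*=s$. Apply this to the term given by Theorem~\ref{theorem:main}.
\end{proof}

\subsection{Two circles}

\begin{Theorem}
There are terms $t_+$ and $t_-$ in $a,b,c,d$ for which $\thS$ and $\thR$ prove that
\[ a\neq c\land cp=cd\land cq=cd\land ap=ax\land\T(a,x,b)\land aq=az\land\T(a,b,z) \]
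implies $a\,t_\pm=ab$ and $c\,t_\pm=cd$.
\end{Theorem}

\noindent{\em Remark}. The hypothesis says that the circle about $c$ through $d$ has a point $p$ inside or on, and a point $q$ outside or on, the circle about $a$ through $b$. The calculation is the usual one, as in the first of the two proofs in \cite[\S14]{tarski}.

\begin{proof}
In a plane, put $r=|b-a|$, $s=|d-c|$ and $e=|c-a|>0$. By the triangle inequality,
\[ |e-s|\le|p-a|\le r\le|q-a|\le e+s. \]
Hence
\[ Q=4e^2r^2-(e^2+r^2-s^2)^2=((e+s)^2-r^2)(r^2-(e-s)^2) \]
is non-negative, and the points
\[ a+(c-a)\,\frac{e^2+r^2-s^2\pm i\sqrt Q}{2e^2} \]
lie on both circles. Apply Lemmas~\ref{lemma:arithmetic} and~\ref{lemma:script}.
\end{proof}

\section{Conclusion}

An intuitionistic existence proof in Tarski's geometry, under a negative hypothesis, yields a single construction. To see this it is enough to follow the proof as written and check that every line is secured. The argument is the same for total and for partial terms, and it uses nothing about the axioms except that they are negative.

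The refinements of that theorem come down to the identities of Lemma~\ref{lemma:arithmetic}. They show that segment extension, circumcenters, and cutting a circle with a line suffice for the uniform constructions of the theory. Here we have used the parallel axiom and the classical representation theorem freely. For constructions that are valid in neutral geometry, or short enough to draw, the synthetic methods of \cite{tarski} are still needed.

\end{document}
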